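\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\seq}{\subseteq}
\newcommand{\smd}{\mathbin{\triangle}}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\gbar}{\bar{g}}
\newcommand{\xbar}{\bar{x}}
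\newcommand{\ybar}{\bar{y}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\noit}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\claim}{\hfill$\dashv_{\text{\scriptsize{claim}}}$\smallskip}

\title[Intermediate structures in ordered abelian groups]{Intermediate structures between an ordered abelian group and its additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be any ordered abelian group. We show that a structure between $(G,+,0)$ and $(G,+,<,0)$ either uniformly defines arbitrarily long chains of subgroups, or is obtained from $(G,+,0)$ by naming subgroups and convex subsets of $G$. The stable ones are obtained by naming subgroups alone. We list all such structures for regular groups and for lexicographic powers of $\Z$, and show that a question of Conant has a positive answer exactly for regular groups.
\end{abstract}

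\maketitle

\section{Introduction}

Let $(G,+,<,0)$ be a nontrivial ordered abelian group. Call a first-order structure $\cM$ with universe $G$ \emph{intermediate} if it defines addition, and every set it defines is definable in $(G,+,<,0)$. Parameters are always allowed, and we identify structures with the same definable sets. The structure \emph{generated} by a collection of sets is the expansion of $(G,+,0)$ by those sets. We say that $\cM$ \emph{has long chains} if, for some prime $p$, the instances of a single formula of $\cM$ include chains, of every finite length, of subgroups between $pG$ and $G$. We prove the following dichotomy.

\begin{theorem}\label{thm:premain}
Let $G$ be any ordered abelian group and let $\cM$ be an intermediate structure. Then $\cM$ has long chains, or $\cM$ is generated by subgroups of $G$ and convex subsets of $G$.
\end{theorem}

The starting point is Conant's theorem \cite{Con} that for $G=\Z$ the only intermediate structures are the group and the ordered group. Alouf and d'Elb\'ee \cite{AlDel} gave a second proof, based on work of Conant and Pillay \cite{CoPi}. Conant noted that in $\Q$, or in a saturated model of Presburger arithmetic, a bounded interval can generate a third structure. This led him to the following question.

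\begin{question}[{\cite[Question 1.5]{Con}}]\label{ques:con}
If $G$ is elementarily equivalent to $\Z$ or $\Q$, must every intermediate structure other than $(G,+,0)$ define the ordering on an infinite interval? For which other $G$ is this so?
\end{question}

The strongest earlier result we know is due to Alouf, Fornasiero, and Kaplan \cite{AFK}. Recall that $G$ is \emph{regular} if it is elementarily equivalent to an archimedean group or, equivalently, has no definable convex subgroups besides $0$ and $G$ (see \cite{RoZa}, \cite{Bel}). They answer Question \ref{ques:con} positively when $G$ is regular and every $G/nG$ is finite, and show that $(G,+,0)$ is then the only stable intermediate structure. In neighboring settings, Abu Saleh and Peterzil \cite{AbPe} study additive reducts of real closed fields, and Gir\'on \cite{Gir} studies stable semilinear sets in ordered vector spaces.

Theorem \ref{thm:premain} needs neither hypothesis of \cite{AFK}, and it describes unstable structures as well. In the stable case we obtain a complete answer for every $G$.

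\begin{theorem}\label{thm:stable}
Let $G$ be any ordered abelian group and let $X\seq G^n$ be definable. The relation $\xbar-\ybar\in X$ is stable if and only if $(G,+,0,X)$ is generated by finitely many subgroups of $G$. Hence the stable intermediate structures are exactly those generated by definable subgroups of $G$.
\end{theorem}

Long chains cannot occur when $G$ has \emph{finite spines} (see Section \ref{sec:QE} and \cite{HaHa}). This class includes every group elementarily equivalent to a subgroup of a lexicographic power $\R^k$. The next result shows that it is the exact range in which the second alternative of Theorem \ref{thm:premain} always holds. It also settles Question \ref{ques:con}.

\begin{corollary}\label{cor:main}$~$
\begin{enumerate}[$(a)$]
\item Every intermediate structure is generated by subgroups and convex subsets of $G$ if and only if $G$ has finite spines.
\item Suppose $G$ is regular. For each convex subgroup $C\leq G$, containing the least positive element of $G$ if there is one, let $\cM_C$ be generated by the intervals $[0,a]$ with $0\leq a\in C$. The intermediate structures are exactly $(G,+,<,0)$ and the $\cM_C$, and these are pairwise distinct.
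\item Question \ref{ques:con} has a positive answer for $G$ if and only if $G$ is regular. For arbitrary $G$, an unstable intermediate structure has long chains, or defines a convex subgroup $H$ and the ordering on an infinite convex subset of $G/H$.
\item The lexicographic power $\Z^k$ has exactly $F_{2k+1}$ intermediate structures, where $F_3,F_5,F_7,\ldots=2,5,13,\ldots$ are Fibonacci numbers.
\end{enumerate}
\end{corollary}

Conant's theorem is the case $G=\Z$ of $(b)$, and the case $k=1$ of $(d)$. We do not classify the structures with long chains, which exist precisely when some spine is infinite.

\begin{question}
Can the intermediate structures with long chains be described in terms of reducts of the spines?
\end{question}

The proof is organized as follows. Sections \ref{sec:def} and \ref{sec:QE} fix notation and recall the quantifier elimination of Cluckers and Halupczok \cite{CH}. In Section \ref{sec:ind} we show that a definable set containing an indiscernible sequence $(\abar_i)$ also contains $\abar_1-\abar_2+\abar_3$. This yields Theorem \ref{thm:stable} in Section \ref{sec:stable}. Section \ref{sec:chains} shows that, without long chains, every $G/mG$ is stable in $\cM$. Section \ref{sec:order} analyzes subsets of $G$ that involve no congruences. In Section \ref{sec:proof} we use that analysis to remove the ordering from one variable at a time, until only a stable set is left.

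\section{Definitions and reformulation of the main result}\label{sec:def}

Fix $G$, an intermediate structure $\cM$, and a sufficiently saturated elementary extension $\G$ of the ordered group $G$. A set definable over $G$ is identified with its extension to $\G$. Without qualification, ``definable'' and ``indiscernible'' refer to the ordered group. An \emph{$\cM$-formula} may have parameters from $G$. We call a set \emph{$\cM$-definable} if an $\cM$-formula defines it, and \emph{$\cM^*$-definable} if parameters from $\G$ are also permitted. By elementarity, an $\cM^*$-definable set that is definable over $G$ is $\cM$-definable.

Let $O(g)$ be the convex subgroup of $\G$ generated by $g$. If $C$ is a convex subgroup and $\G/C$ is discrete, then $1_C$ denotes a representative of its least positive element. We use two consequences of saturation:
\begin{enumerate}[$\bullet$]
\item a nonzero definable convex subgroup is never of the form $O(g)$;
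\item if $H$ is a proper definable convex subgroup and $\G/H$ is dense, then there is no least convex subgroup properly containing $H$.
\end{enumerate}

\begin{definition}
A \textbf{segment} is the preimage $U$ of a nonempty initial segment of $(G/H)^{\geq0}$, where $H$ is a convex subgroup. Note that $H=U\cap -U$, and that $y-x\in U$ defines the ordering on $U/H$.
\end{definition}

We will prove Theorem \ref{thm:premain} in this sharper form.

\begin{theorem}\label{thm:main}
If $\cM$ does not have long chains, then it is generated by the $\cM$-definable subgroups of $G$ and the $\cM$-definable segments.
\end{theorem}

\section{Quantifier elimination and leading terms}\label{sec:QE}

Let $m\geq0$. For $w\in\G\setminus m\G$, let $v_m(w)$ be the largest convex subgroup $C$ with $w\notin C+m\G$. Put $v_m(w)=-\infty$ for $w\in m\G$. Then $v_m(w+w')\leq\max\{v_m(w),v_m(w')\}$, where convex subgroups are ordered by inclusion. We say $w$ and $w'$ have the \emph{same leading term} (modulo $m$) if $v_m(w-w')<v_m(w)$ or $w,w'\in m\G$. For a proper convex subgroup $C$ and $m>0$, set
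$$
C^{[m]}=\bigcap\{D+m\G: D\supsetneq C\text{ a convex subgroup}\}=\{w:v_m(w)\leq C\}.
$$
For a prime $p$, the \emph{$p$-spine} $\cS_p$ consists of $0$ and the groups $v_p(w)$, $w\notin p\G$. It is a definable family. We say $G$ has \emph{finite spines} if every $\cS_p$ is finite. Let $t_p(w)$ be the union of $0$ and the members of $\cS_p$ that omit $w$. If $\G/C$ is discrete then $C=v_p(1_C)$, so $t_p(k1_C)=C$ for all $k\neq0$.

\begin{definition}
Fix a finite nonempty set $\Pi$ of primes and an integer $N$.
\begin{enumerate}
\item The \textbf{$0$-data} of $w$ are its sign, the groups $t_p(w)$ for $p\in\Pi$, and, with $C=v_0(w)$, whether $w\in k1_C+C$ for $0<|k|\leq N$.
\item For a prime power $m=p^r$, the \textbf{$m$-data} of $w$ are whether $w\in m\G$ and, if not, the group $C=v_m(w)$, whether $w\in C^{[p^s]}+m\G$ for $r\leq s\leq N$, and whether $w\in k1_C+C+m\G$ for $0<k<m$.
\end{enumerate}
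Conditions that mention $1_C$ are false unless $\G/C$ is discrete.
\end{definition}

The $m$-data of an element depend only on its leading term modulo $m$. The following is \cite[Theorem 1.13]{CH}, with composite moduli reduced to prime powers by the Chinese remainder theorem.

\begin{fact}\label{fact:QE}
For each formula $\varphi(\xbar,\ybar)$ there are $\Pi$, $N$, integer linear forms $u_1,\ldots,u_d$ in $\xbar\ybar$, and moduli $m_1,\ldots,m_d$, each $0$ or a prime power, such that $\varphi$ is equivalent to a Boolean combination of:
\begin{enumerate}[$(i)$]
\item the yes-or-no items among the $m_j$-data of the $u_j$, and
\item formulas about the groups occurring in these data, evaluated in an interpretable linear order with unary predicates, whose points are convex subgroups ordered by inclusion.
\end{enumerate}
\end{fact}

Once parameters are substituted for $\ybar$, the $u_j$ become affine forms. We call the pairs $(u_j,m_j)$ the \emph{coordinates} of the resulting set.

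\begin{definition}
A definable $S\seq\G$ is an \textbf{order set}, with forms $u_j(z)=k_jz+e_j$ ($j\leq d$, $k_j>0$), if membership of $z$ in $S$ depends only on the $0$-data of the $u_j(z)$.
\end{definition}

If $m>0$ is a multiple of the nonzero moduli of $\varphi(x,\ybar)$, then every set $\{z:\varphi(a+mz,\bbar)\}$ is an order set, with $d$, $\Pi$, $N$ independent of $a$ and $\bbar$. When $S$ is understood, we call a set \emph{monochromatic} if it is contained in $S$ or disjoint from $S$.

\begin{lemma}\label{lem:local}
Let $C$ be a convex subgroup.
\begin{enumerate}[$(a)$]
\item If $S$ is an order set, then every coset of $C$ other than the sets $u_j^{-1}(C)$ is monochromatic.
\item If $S\seq\G$ is definable with $d$ coordinates and is $p\G$-invariant, then all but at most $d$ cosets of $C+p\G$ are monochromatic.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g\in C$ and $u_j(z)\notin C+m_j\G$, then $u_j(z)$ and $u_j(z+g)$ have the same leading term. This gives $(a)$.

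For $(b)$, we may change $g$ modulo $p\G$ so that it stays in $C$ and becomes divisible by all nonzero moduli prime to $p$. Adding $g$ then affects $(k_jz+e_j,m_j)$ only if $m_j$ is $0$ or a power of $p$, $m_j\nmid k_j$, and $k_jz+e_j\in C+m_j\G$. Since $\G/C$ is torsion-free, such $z$ lie in a single coset of $C+p\G$.
\end{proof}

\section{Indiscernible sequences}\label{sec:ind}

Indiscernible sequences are indexed by $\Q$. The next trichotomy is familiar from valued fields (see, e.g., \cite{ChSi}).

\begin{lemma}\label{lem:tri}
Let $(w_i)$ be indiscernible in $\G$, and let $m$ be $0$ or a prime power. One of the following holds.
\begin{enumerate}[\rm(I)]
\item All $w_i$ have the same leading term.
\item $v_m(w_i)$ is strictly monotone in $i$.
\item $m>0$, and there is $C$ with $v_m(w_i)=v_m(w_i-w_j)=C$ for all $i\neq j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparisons between values of $v_m$ depend only on types, so we need only exclude the pattern in (III) for $m=0$. That pattern would give one $n$ with $0<|w_i|\leq n|w_0|\leq n^2|w_i-w_j|$ for all $0<i<j$, which is impossible for infinitely many points.
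\end{proof}

In case (III) the sequence is indiscernible over $C$. So, modulo any subgroup definable over $C$, the $w_i$ are all congruent or pairwise incongruent.

\begin{fact}[Rubin \cite{Rub}]\label{fact:rubin}
In a linear order with unary predicates, the type of $x_1<\ldots<x_k$ is determined by the types $\tp(x_i,x_{i+1})$.
\end{fact}

\begin{proposition}\label{prop:affine}
Let $X\seq\G^n$ be definable, and let $(\abar_i)$ be a sequence in $X$ that is indiscernible over the parameters of $X$. If $c_1,\ldots,c_r$ are integers with $c_1=c_r=1=\sum c_i$, then $\bbar=\sum c_i\abar_i\in X$.
\end{proposition}
\begin{proof}
Fix a coordinate $(u,m)$ of $X$. Put $w_i=u(\abar_i)$ and $w=u(\bbar)=\sum c_iw_i$. In case (I), $w$ has the common leading term of the $w_i$. In case (II), it has the leading term of $w_r$ if $v_m(w_i)$ increases, and that of $w_1$ if $v_m(w_i)$ decreases.

In case (III), $w\in C^{[m]}$. Let $E$ be a subgroup definable over $C$. If the $w_i$ are congruent modulo $E$, then $w$ is congruent to them. Otherwise neither $w$ nor any $w_i$ lies in a coset of $E$ definable over $C$. Indeed, a coset of this kind containing $w$ would also contain $w-w_r+w_{r+1}$, and one containing some $w_i$ would contain them all. Applying this to $C+m\G$ and the groups $C^{[p^s]}+m\G$, we see that $w$ has the same data as the $w_i$.

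Thus $\bbar$ and $\abar_1$ agree on all yes-or-no items. The groups in the data of the $\abar_i$ form an indiscernible sequence of tuples. The tuple for $\bbar$ is obtained from the tuple for $\abar_1$ by replacing each entry that increases with $i$ by its value at $i=r$. We claim that these two tuples have the same type in the linear order of Fact \ref{fact:QE}.

By Fact \ref{fact:rubin} it suffices to check pairs. The only case not covered by indiscernibility is that of an increasing entry $\alpha_i$ and a decreasing entry $\beta_i$. If $\alpha_1<\beta_1$, then $\alpha_1,\alpha_r<\alpha_{r+1}<\beta_{r+1}<\beta_1$. Since $\tp(\alpha_1,\alpha_{r+1})=\tp(\alpha_r,\alpha_{r+1})$, Fact \ref{fact:rubin} gives $\tp(\alpha_1,\beta_1)=\tp(\alpha_r,\beta_1)$. Otherwise $\beta_1<\beta_0<\alpha_0<\alpha_1,\alpha_r$, and we argue in the same way with $\alpha_0$.
\end{proof}

Part $(a)$ below resembles the arithmetic connectivity of Green and Sanders \cite{GrSa}.

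\begin{corollary}\label{cor:affine}
Fix a definable family of sets.
\begin{enumerate}[$(a)$]
\item For $c_1,\ldots,c_r$ as above there is $k$ such that, whenever $\abar_1,\ldots,\abar_k$ lie in a member $X$, we have $\sum c_i\abar_{j_i}\in X$ for some $j_1<\ldots<j_r$.
\item For each prime $p$ there is $k$ such that, if a nonempty member $X\seq\G$ is $p\G$-invariant, then every element of the subgroup generated by $X$ is a sum of at most $k$ elements of $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part $(a)$ follows by Ramsey's theorem and compactness. For $(b)$, every element of the subgroup is a nonempty sum of elements of $X$, because $X$ is $p\G$-invariant. Apply $(a)$ to $(1,1-p,1,\ldots,1)$, of length $p+1$. Among any $k$ elements of $X$, some $p+1$ then have their sum in $X$, so long sums can be shortened.
\end{proof}

\section{Stable sets and definable subgroups}\label{sec:stable}

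The first step adapts the stabilizer argument of Hrushovski and Pillay \cite{HrPi}. For local stability we refer to \cite[Section 1.2]{PiGST}.

\begin{proposition}\label{prop:coset}
If $X\seq G^n$ is definable and $\xbar-\ybar\in X$ is stable, then $X$ is a Boolean combination of cosets of subgroups of $G^n$ definable in $(G,+,0,X)$.
\end{proposition}
\begin{proof}
Let $\cB$ be the Boolean algebra generated by the translates of $X$. Its Stone space has finite Cantor--Bendixson rank, and translation preserves rank. We prove the conclusion for all $Y\in\cB$ by induction on the rank $\alpha$ of $Y$. We may assume that $Y$ lies in just one ultrafilter $\fq$ of rank $\alpha$. The stabilizer of $\fq$ is then
$$
K=\{\gbar:Y-\gbar\in\fq\}.
$$
Apply definability of types and the symmetry lemma to the stable relation $\xbar+\gbar\in Y$. They show that $K\in\cB$ and that, for every ultrafilter $\fq'$,
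\begin{equation*}
K\in\fq'\iff\{\xbar:Y-\xbar\in\fq'\}\in\fq.\tag{$\dagger$}
\end{equation*}

Suppose no coset of $K$ is in $\fq$. Recursively choose $\abar_l\in Y$ outside $\abar_i+K$ for $i<l$, and outside $Y-(\abar_i-\abar_j)$ for $i<j<l$. This is possible because none of the excluded sets is in $\fq$. Then $\abar_i-\abar_j+\abar_l\notin Y$ for all $i<j<l$, contrary to Corollary \ref{cor:affine}$(a)$. So some coset $\bar c+K$ is in $\fq$.

Let $\fq'$ contain $K$ and have rank at least $\alpha$. By $(\dagger)$ there is $\xbar\in\bar c+K$ with $Y\in\fq'+\xbar$. Hence $\fq'=\fq-\xbar=\fq-\bar c$. So $\fq$ is the only ultrafilter of rank at least $\alpha$ that contains $\bar c+K$. Therefore $Y\smd(\bar c+K)$ has rank less than $\alpha$, and induction applies.
\end{proof}

Next we pass from subgroups of $G^n$ to subgroups of $G$. Call an element of $\G^n$ \emph{simple} if it has the form $\lambda y=(\lambda_1y,\ldots,\lambda_ny)$ with $\lambda\in\Z^n$ and $y\in\G$.

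\begin{lemma}\label{lem:simple}
Let $L=\bigcap_{j\leq d}\ell_j^{-1}(E_j)\leq\G^n$, where each $\ell_j$ is an integer linear form and each $E_j$ has the form $C+m\G$ or $C^{[m']}+m\G$, for a proper convex subgroup $C$. Then $L$ is generated by its simple elements.
\end{lemma}
\begin{proof}
Let $C_1\subsetneq\ldots\subsetneq C_k$ be the convex subgroups involved, and let $C_{k+1}=\G$. In the divisible hull $\Q\G$, put
$$
Z_i=\Q C_{i+1}\cap\bigcap_{D\supsetneq C_i}(\G+\Q D),
$$
with $D$ ranging over convex subgroups. Then $\Q C_i\seq Z_i\seq\Q C_{i+1}$, and we have $C_i=\G\cap\Q C_i$ and $C_i^{[m']}=\G\cap m'(\G+Z_i)$. So each $E_j$ belongs to the lattice $\cL$ of subgroups generated by the rational multiples of $\G$, the $\Q C_i$, and the $Z_i$.

After localization at a prime, these generators form two chains: the multiples of $\G$, and the rest. Two chains in a modular lattice generate a distributive lattice \cite{Birk}. Localization commutes with finite sums and intersections, and equality can be tested locally. Hence $\cL$ is distributive.

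Consider finite sums $P=\sum_t\lambda_tB_t$ with $\lambda_t\in\Q^n$ and $B_t\in\cL$. The group $\G^n$ is such a sum. We show that so is $P\cap\ell^{-1}(E)$, for $E\in\cL$ and $\ell$ linear. Rescale so that each $\ell(\lambda_t)$ is $0$ or $1$. The terms with $\ell(\lambda_t)=0$ lie in $\ell^{-1}(E)$, so suppose $\ell(\lambda_t)=1$ for all $t$. If $y_t\in B_t$ and $\sum_{t\leq s}y_t\in E$, then distributivity gives
$$
y_s\in(B_s\cap E)+\sum_{t<s}(B_s\cap B_t).
$$
By induction on $s$, $P\cap\ell^{-1}(E)$ is the sum of the groups $\lambda_s(B_s\cap E)$ and $(\lambda_s-\lambda_t)(B_s\cap B_t)$.

So $L$ is generated by elements $\lambda y\in\G^n$ with $\lambda\in\Q^n$ and $y\in\Q\G$. If we rescale $\lambda$ to a primitive integer vector, then $y\in\G$.
\end{proof}

\begin{proposition}\label{prop:subgroup}
Let $K\leq G^n$ be definable, and put $K_\lambda=\{y\in G:\lambda y\in K\}$ for $\lambda\in\Z^n$. Then some finite sum of groups $\lambda K_\lambda$ has finite index in $K$. In particular, $(G,+,0,K)$ is generated by finitely many $K_\lambda$.
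\end{proposition}
\begin{proof}
Suppose not. By compactness there is a sequence $(\abar_i)$ in $K$, indiscernible over $G$, such that $\abar_1-\abar_0$ is not a sum of simple elements of $K$. For $0<t<1$, put $\bbar_t=\abar_{-1}-\abar_t+\abar_2\in K$.

Let $(u,m)$ be a coordinate of $K$, and put $w_i=u(\abar_i)$. We find a group $E$ as in Lemma \ref{lem:simple} with two properties: $w_1-w_0\in E$, and for each $e\in E$ the elements $u(\bbar_t)$ and $u(\bbar_t)+e$ have the same data for all but finitely many $t$.

In cases (I) and (II) of Lemma \ref{lem:tri}, the value $C=v_m(u(\bbar_t))$ is independent of $t$. Take $E=C+m\G$, or $E=m\G$ if $C=-\infty$.

In case (III), with $m=p^r$, let $E$ be the smallest of the groups $C^{[p^s]}+m\G$, $r\leq s\leq N$, that contains $w_1-w_0$. The $u(\bbar_t)$ lie in $C^{[m]}$. They are pairwise incongruent modulo $C+m\G$, and modulo each group in this list that is smaller than $E$. So for all but finitely many $t$, both $u(\bbar_t)$ and $u(\bbar_t)+e$ avoid those groups and the cosets $k1_C+C+m\G$. They then have the same data.

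Let $L=\bigcap_j\ell_j^{-1}(E_j)$, where $\ell_j$ is the linear part of the $j$th coordinate and $E_j$ is the group just found. For $\gbar\in L$, some $t$ works for all coordinates. Then $\bbar_t+\gbar\in K$, and so $\gbar\in K$. Thus $\abar_1-\abar_0\in L\seq K$, which contradicts Lemma \ref{lem:simple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Combine Propositions \ref{prop:coset} and \ref{prop:subgroup}. The converse holds because any expansion of an abelian group by subgroups is stable (see \cite{HrPi}).
\end{proof}

\section{Chains of subgroups}\label{sec:chains}

\begin{proposition}\label{prop:chains}
Let $\varphi(x,\ybar)$ be an unstable $\cM$-formula that is $pG$-invariant in the single variable $x$. Then $\cS_p$ is infinite and $\cM$ has long chains.
\end{proposition}
\begin{proof}
Take $(a_i,\bbar_i)$ indiscernible over $G$, such that $\varphi(\G,\bbar_t)$ separates $\{a_i:i<t\}$ from $\{a_i:i>t\}$. Compare $v_p(a_j-a_i)$ with $v_p(a_l-a_j)$ for $i<j<l$. After possibly reversing the index order, one of two things happens. Either $v_p(a_j-a_i)$ is a fixed group $C$, or $v_p(a_j-a_i)=C_j$ for all $i<j$, with $C_j$ strictly increasing.

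\noit{Claim}: The first alternative is impossible.

\noit{Proof}: Let $(u_j,m_j)$ be the coordinates of $\varphi(\G,\bbar_0)$, with $u_j(z)=k_jz+e_j$. We will find $a_i'\in a_i+p\G$ such that, in each coordinate, all but finitely many $a_i'$ have the same data. This contradicts the separation.

Call $(w_i)$ \emph{flat} modulo $m=p^r$ if its terms are congruent modulo $C^{[m]}$, pairwise incongruent modulo $C+m\G$, and all congruent or pairwise incongruent modulo each $C^{[p^s]}+m\G$. All but finitely many terms of a flat sequence have the same $m$-data. Indeed, if they are outside $C^{[m]}$ then they share a leading term. Otherwise, each of the finitely many relevant cosets contains all of them or at most one.

Let $q$ be the product of the nonzero moduli prime to $p$. We will choose $a\in a_0+p\G$ and a group $D=O(h)\supsetneq C$. We then put $a_i'=a+g_i$, where $g_i\in D\cap q\G$ and $g_i\equiv a_i-a_0$ modulo $p\G$. Such $g_i$ exist because $a_i-a_0\in D+p\G$.

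Coordinates with $m_j\mid qk_j$ then have constant data. If $m_j=p^r$ and $p^{r-1}$ exactly divides $k_j$, then $(u_j(a_i'))$ is flat, since $(a_i)$ is indiscernible over $C$. Call a coordinate \emph{deep} if $m_j=p^r$ and $p^{r-1}\nmid k_j$.

Suppose $C^{[p]}$ has infinite index in $\G$. For a deep coordinate, the $w$ with $u_j(a_0+pw)\in C^{[m_j]}$ lie in one coset of $C^{[p]}$. So we can choose $a$, and then $D$, with $u_j(a)\notin D+m_j\G$ for all deep coordinates. These coordinates then have constant leading terms.

Suppose instead that $C^{[p]}$ has finite index. Take $a=a_0$, and choose $D$ with $D+p\G=C^{[p]}$. Then $D/D'$ is $p$-divisible for all convex $C\subsetneq D'\seq D$, so $C^{[p^s]}=D+p^s\G$ for all $s$. It follows that $(u_j(a_i'))$ is flat in every deep coordinate.

Finally, add to $a$ a large element divisible by $p$ and by all nonzero moduli. This ensures $u_j(a)\notin D$ whenever $m_j=0\neq k_j$, so the remaining coordinates have constant leading terms.\claim

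So the $C_j$ strictly increase, and $\cS_p$ is infinite. Put $E_j=C_j+p\G$. Then $E_j$ has infinite index in $E_l$ for $j<l$.

Fix $t\in\Z$ and $S=\varphi(\G,\bbar_t)$. The $a_i$ with $t-1<i<t+1$ lie in distinct cosets of $E_{t-1}$. By Lemma \ref{lem:local}$(b)$, two of them, with $i<t<j$, lie in monochromatic cosets. The set $S\smd(S+a_j-a_i)$ contains $a_j+E_{t-1}$, and by the same lemma it is covered by finitely many cosets of $E_{t+1}$. So the subgroup $K_t$ that it generates contains $E_{t-1}$ but not $E_{t+2}$.

By Corollary \ref{cor:affine}$(b)$, the $K_t$ are instances of one $\cM$-formula. For each $T$, the groups $K_{3t}\cap K_{3t+3}\cap\ldots\cap K_{3T}$, $0\leq t\leq T$, form a strictly increasing chain. Ordered abelian groups are NIP \cite{GuSc}. So, by the Baldwin--Saxl lemma (see \cite{Sibook}), these intersections are also instances of one $\cM$-formula. By elementarity, $\cM$ has long chains.
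\end{proof}

\begin{corollary}\label{cor:chains}
If $G$ has finite spines, then $\cM$ does not have long chains. If $\cM$ does not have long chains, then:
\begin{enumerate}[$(a)$]
\item in any $\cM$-definable family of $p\G$-invariant subsets of $\G$, chains have bounded length;
\item every $\cM$-definable set $X\seq G^n$ that is invariant under some $(mG)^n$, $m>0$, is definable from $\cM$-definable subgroups of $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
Arbitrarily long chains of sets give an unstable formula. So the first assertion and $(a)$ follow from Proposition \ref{prop:chains}. For $(b)$, the proposition says that each sort $G/pG$ is stable in $\cM$. By counting types, stability passes to group extensions and finite products, and hence to $(G/mG)^n$. So $\xbar-\ybar\in X$ is stable, and Theorem \ref{thm:stable} applies.
\end{proof}

\section{Technical analysis of order sets}\label{sec:order}

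In this section we assume that $\cM$ does not have long chains. Our goal is Proposition \ref{prop:order}, which describes order sets in terms of $\cM$-definable segments.

\subsection{Convex subgroups}

Part $(a)$ of the next lemma is a uniform variant of the description of definable convex subgroups in \cite{DeFa}.

\begin{lemma}\label{lem:convex}$~$
\begin{enumerate}[$(a)$]
\item For each formula $\theta$ there is a finite set $\Pi$ of primes with the following property. If an instance of $\theta$ is a convex subgroup $H$, then for some $p\in\Pi$ we have $H_1+p\G\neq H_2+p\G$ for all convex subgroups $H_1\subsetneq H\subsetneq H_2$.
\item Every $\cM^*$-definable convex subgroup is $\cM$-definable.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$. Since $H=\{z:mz\in H\}$ for all $m>0$, $H$ is an order set, with $\Pi$ depending only on $\theta$. If the statement fails, then there are $H_1\subsetneq H\subsetneq H_2$ with $H_1+p\G=H_2+p\G$ for all $p\in\Pi$. Then no group $v_p(w)$ with $p\in\Pi$ satisfies $H_1\leq v_p(w)<H_2$. In particular $\G/H$ is dense, and all positive elements of $H_2\setminus H_1$ have the same $0$-data.

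Choose positive $z\in H\setminus H_1$ and $z'\in H_2\setminus H$ such that $O(e_j)\subsetneq O(z)$ when $e_j\in H$, and $O(z')\subsetneq O(e_j)$ when $e_j\notin H$. Then $u_j(z)$ and $u_j(z')$ are both positive elements of $H_2\setminus H_1$, or both have the leading term of $e_j$. So $z$ and $z'$ have the same data in every coordinate, a contradiction.

$(b)$. By $(a)$ and Corollary \ref{cor:chains}$(a)$, only finitely many instances of an $\cM$-formula are convex subgroups. By elementarity, each of them has parameters in $G$.
\end{proof}

\subsection{Edges}

Let $S$ be an $\cM^*$-definable order set with forms $u_1,\ldots,u_d$. Fix $L\geq d$, and define
$$
\Delta(g)=S\smd(S+g),\qquad J(g)=\{t:\exists z\ \ z,z+t,\ldots,z+Lt\in\Delta(g)\}.
$$
By Lemma \ref{lem:local}$(a)$, $\Delta(g)$ meets at most $d$ cosets of $O(g)$. Two terms of any such progression therefore lie in one coset, and so
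$$
J(g)\seq O(g).
$$

\begin{lemma}\label{lem:finite}
$S$ has finitely many convex components.
\end{lemma}
\begin{proof}
Otherwise there is an infinite increasing sequence $(z_i)$ lying alternately in and out of $S$. Along a monotone sequence on which each $t_p$ is eventually constant, the $0$-data are eventually constant. So $t_p(u_j(z_i))$ takes infinitely many values, for some $j$ and $p$.

Pass to an alternating subsequence and reverse it if necessary. We obtain arbitrarily long finite alternating sequences for which the groups $C_i=O(u_j(z_i))$ and $C_i+p\G$ strictly increase. Note that $O(z_{i'}-z_i)=C_{i'}$ for $i<i'$. Hence, for each $l$, at most one $i$ has $u_l(z_i)\in C_{i-1}$.

So for all but boundedly many $i$, the cosets $z_i+C_{i-1}$ and $z_{i+1}+C_{i-1}$ are monochromatic, of opposite colors. For these $i$ we have
$$
C_{i-1}\seq J(z_{i+1}-z_i)\seq C_{i+1}.
$$
Thus the sets $J(g)+p\G$ contain arbitrarily long chains, contradicting Corollary \ref{cor:chains}$(a)$.
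\end{proof}

An \emph{edge} of $S$ is a cut between a convex component of $S$ and an adjacent convex component of its complement. The \emph{group} of an edge is its stabilizer under translation, which is a proper definable convex subgroup. If this group does not contain the convex subgroup $D$, then the edge lies inside a coset of $D$, and that coset is not monochromatic.

\begin{lemma}\label{lem:edge}
The group $H$ of any edge $\xi$ of $S$ is $\cM$-definable.
\end{lemma}
\begin{proof}
We may assume $H\neq0$. By Lemma \ref{lem:convex}$(b)$, it is enough to show that $H$ is $\cM^*$-definable. Let $S$ have $r$ edges, and take $L=2(d+r)$. Observe that $J(h)=H$ whenever $\Delta(h)$ meets at most $L$ cosets of $H$ and contains an initial or final segment of one of them.

\noit{Case 1}: $\G/H$ is discrete.

Let $h=1_H$. Each edge contributes at most two cosets of $H$ to $\Delta(h)$. Now $\xi$ lies between cosets $B$ and $B+h$. If $\Delta(h)$ contained no initial or final segment of a coset, then all the cosets $B+nh$, $n\in\Z$, would begin with one color and end with one color. One of these cosets is monochromatic, so the two colors would agree, and $\xi$ would not be an edge. Hence $J(h)=H$.

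\smallskip

Now suppose $\G/H$ is dense. Choose a convex subgroup $D\supsetneq H$ so small that, for each $j$ with $B_j:=u_j^{-1}(D)\neq\emptyset$:
\begin{enumerate}[$\bullet$]
\item $u_j^{-1}(D')\neq\emptyset$ for every convex subgroup $D'\supsetneq H$, and
\item each of the two sets $B_j^{\pm}=\{z\in B_j:\pm u_j(z)>H\}$ is monochromatic.
\end{enumerate}
Fix $h\in D\setminus H$.

\noit{Case 2}: For each such $j$, the sets $B_j^+$ and $B_j^-$ have the same color.

Then $\Delta(h)$ is covered by the sets $u_j^{-1}(H)$ and their translates by $h$. The edge $\xi$ lies inside some $B_j$ and is $H$-invariant, so it is an end of the coset $u_j^{-1}(H)$. The adjacent end segment of that coset differs in color from $B_j^\pm$, and so it lies in $\Delta(h)$. Again $J(h)=H$.

\noit{Case 3}: For some $j$, the sets $B_j^+$ and $B_j^-$ have opposite colors.

Put $J'(g)=J((L+3)g)$. For positive $g\in D\setminus H$ there is $z$ with $k_jg\leq u_j(z)<2k_jg$. Then $[z,z+Lg]\seq\Delta((L+3)g)$. It follows that $[-|g|,|g|]\seq J'(g)$ for all $g\in D\setminus H$.

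Take $p$ for $H$ from Lemma \ref{lem:convex}$(a)$, and set $F(g)=J'(pg)+p\G$. Then $F(g)\seq O(g)+p\G$ for all $g$, with equality for $g\in D\setminus H$. By Corollary \ref{cor:chains}$(a)$, there is a least group $E$ among the $F(g)$ with $g\in D\setminus H$.

\noit{Claim}: Some $a\in E$ lies in no $F(g)$ with $g\in H$.

\noit{Proof}: Suppose not, and let $g\in H$. Since $O(g)\subsetneq H$, the choice of $p$ gives $a\in E\setminus(O(g)+p\G)$. Take $g'\in H$ with $a\in F(g')$. Then $J'(pg')$ contains some $t\notin O(g)$. The set $\Delta((L+3)pg')$ has at most $r+1$ convex components, so two terms of a progression witnessing $t$ lie in the same component. That component contains an interval of length $|t|$, whence $O(g)\seq J'(pg')$. Therefore $F(g)\subsetneq F(g')$. Iterating contradicts Corollary \ref{cor:chains}$(a)$.\claim

Since $H\seq J'(h)\seq D$, we conclude that $H=\{g\in J'(h):a\notin F(g)\}$.
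\end{proof}

\begin{lemma}\label{lem:position}
If $\xi$ is an edge of $S$ with group $H$, then there are $j$ and $c\in G$ such that the set of points above $\xi$ is $\{z:u_j(z)-c>H\}$ or $\{z:u_j(z)-c\geq H\}$, the comparison being made in $\G/H$.
\end{lemma}
\begin{proof}
For each convex subgroup $D\supsetneq H$, the cut $\xi$ lies inside some $u_j^{-1}(D)$. These cosets are nested, so one $j$ serves for all $D$. If $\G/H$ is dense, then any $z$ with $u_j(z)\notin H$ is outside some $u_j^{-1}(D)$. It therefore lies on the side of $\xi$ given by the sign of $u_j(z)$, and we take $c=0$. If $\G/H$ is discrete, use $D=H+\Z1_H$. Then $c$ can be taken to be an integer multiple of $1_H$, which may be chosen in $G$ by Lemma \ref{lem:edge}.
\end{proof}

\subsection{Intervals}

Let $H\subsetneq H'$ be $\cM$-definable convex subgroups, and let $\Gamma=H'/H$. Call a subset of $\Gamma$ \emph{sharp} if it has finitely many edges, all with trivial group. The device of isolating an interval by intersecting a set with its reflection is borrowed from \cite{AbPe} and \cite{AFK}.

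\begin{lemma}\label{lem:interval}
Suppose $F$ belongs to an $\cM$-definable family of sharp subsets of $\Gamma$, and is bounded below. Let $I$ be an infinite convex component of $F$.
\begin{enumerate}[$(a)$]
\item If $I$ is unbounded, then $\Gamma^{\geq0}$ is $\cM$-definable.
\item If $I$ is bounded, then some $\cM$-definable initial segment $U$ of $\Gamma^{\geq0}$ contains an $a$ with $I\cap(I+a)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Finite components may be discarded. Suppose first that $I$ is the first component and is bounded. Take $\epsilon>0$ such that $I$ contains two points at distance at least $2\epsilon$. By sharpness there are $b,b'\in I$ with $b'-b\geq2\epsilon$ and $b-\epsilon,b'+\epsilon\notin I$. Put $c=b'-b-\epsilon\geq\epsilon$ and
$$
I'=F\cap(2b+c-F).
$$
Every point of $F$ exceeds $b-\epsilon$, so $I'\seq(b-\epsilon,b')$. Hence $I'=I\cap(2b+c-I)$ is a sharp convex set containing $[b,b+c]$. By sharpness,
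$$
[0,c]=\{t:I'\cap(I'+c)\seq I'+t\}.
$$
So $[0,c]$ is $\cM^*$-definable. By elementarity, $[0,e]$ is $\cM$-definable for some $e>0$.

Let $\cA$ be the Boolean algebra generated by the translates of $F$, $-F$, and $[0,e]$. If $\cA$ contains $[0,t]$, then it contains every interval with endpoints in $\Gamma$ whose length is at most a multiple of $t$. Repeat the construction with $\epsilon\leq e$. Removing two intervals of length $\epsilon$ from $I'$ leaves $[b,b+c]$, so $[0,c]\in\cA$. Since $I\seq(b-\epsilon,b'+\epsilon)$, any $a\geq4c$ satisfies $I\cap(I+a)=\emptyset$.

Also $I=F\cap[b-\epsilon,w]\in\cA$, where $w\leq b'+\epsilon$ is a point of the gap following $I$. We may therefore remove $I$ and treat the next component in the same way. Thus every component is $\cM^*$-definable. If the last component $I$ is unbounded, then $\Gamma^{\geq0}=\{t:I+t\seq I\}$, which proves $(a)$.

For $(b)$, we have found $a\geq e$ with $[0,a]\in\cA$ and $I\cap(I+a)=\emptyset$. Varying the parameters in the Boolean expression for $[0,a]$ gives an $\cM$-definable family $\cF$ of sharp sets. Let $U$ be the union of those $F'\in\cF$ for which, for some $a'$:
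\begin{enumerate}[$(i)$]
\item $F'\cap[-e,e]=[0,e]$ and $F'\cap[a'-e,a'+e]=[a'-e,a']$;
\item any $z\in F'$ and $z'\notin F'$ with $|z-z'|\leq e$ both lie in $[-e,e]$, or both lie in $[a'-e,a'+e]$;
\item $F'+F'\neq\Gamma$.
\end{enumerate}
These conditions can be expressed in $\cM$, and $[0,a]$ satisfies them. Every edge of a sharp set lies between two points of opposite colors at distance at most $e$. So $(i)$ and $(ii)$ force $F'$ to be $[0,a']$ or the complement of $(a',0)$, and $(iii)$ excludes the latter. Thus $U$ is as required.
\end{proof}

\begin{proposition}\label{prop:order}
Let $S$, with forms $u_1,\ldots,u_d$, belong to an $\cM$-definable family of order sets. Then $S$ is a Boolean combination of sets $\{z:\pm(u_j(z)-c)\in U\}$, where $c\in G$ and $U$ is an $\cM$-definable segment.
\end{proposition}
\begin{proof}
Call such Boolean combinations \emph{good}. By Lemmas \ref{lem:finite} and \ref{lem:edge} and compactness, the groups of all edges of all members of the family lie in a finite chain $\cH$ of $\cM$-definable convex subgroups. We include $0$ and $\G$ in $\cH$. We show, by induction on $H'\in\cH$, that $S\cap B$ is good for every good coset $B$ of $H'$. The case $H'=0$ is trivial, and the case $H'=\G$ is the proposition.

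Let $H$ be the predecessor of $H'$ in $\cH$. Each coset of $H$ that is not monochromatic has the form $u_j^{-1}(H)$. It is therefore good, and by induction it meets $S$ in a good set. It remains to treat the set $F\seq B/H$ of cosets contained in $S$.

Identify $B/H$ with $\Gamma=H'/H$ by a translation. An edge of $F$ is an edge of $S$ with group $H$, or an end of some $u_j^{-1}(H)$. So $F$ is sharp. The same holds for every set obtained in this way from a member of the family and a coset of $H'$. Passing to the complement in $B/H$ if necessary, we may assume that $F$ is bounded below.

Let $I$ be a component of $F$. By Lemma \ref{lem:position}, its lower edge is given by $w(z)>0$ or $w(z)\geq0$ in $\Gamma$, where $w=u_j-c$. We claim that $w(I)$ lies in an $\cM$-definable initial segment $U$ of $\Gamma^{\geq0}$.

If $I$ is unbounded, this is Lemma \ref{lem:interval}$(a)$. If $I$ is bounded and $a>0$ satisfies $I\cap(I+a)=\emptyset$, then $I-a$ is below the edge, so $w(I)\seq[0,k_ja]$. For infinite $I$, take the $k_j$-fold sum of the initial segment from Lemma \ref{lem:interval}$(b)$. For finite $I$, take a finite $U$ if $\Gamma$ is discrete, and $U=\{0\}$ if $\Gamma$ is dense.

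So $w^{-1}(U)$ or $w^{-1}(U\setminus\{0\})$ contains $I$ and lies above its lower edge. If $I$ is unbounded, this set equals $I$. Otherwise we intersect it with the analogous set for the upper edge. In both cases the preimage of $I$ in $B$ is good.
\end{proof}

\section{Proof of the main result and its corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cM_0$ be generated by the $\cM$-definable subgroups of $G$ and the $\cM$-definable segments. Let $X\seq G^n$ be $\cM$-definable. Suppose that, for some $m>0$, $X$ is invariant under $mG$ in each of the variables $x_{r+1},\ldots,x_n$. We show by induction on $r$ that $X$ is definable in $\cM_0$. The case $r=n$ is the theorem, and the case $r=0$ is Corollary \ref{cor:chains}$(b)$.

Let $r>0$. We may assume that $m$ is a multiple of all nonzero moduli of $X$. Choose $h_{r+1},\ldots,h_n\in\G$ with $G\seq O(h_{r+1})$, $h_{r+1}>G$, and $O(h_{r+1})\subsetneq\ldots\subsetneq O(h_n)$. For $\xbar\in G^n$, add $mh_i$ to $x_i$ for each $i>r$. This does not change membership in $X$. In a coordinate of modulus $0$ that involves some $x_i$ with $i>r$, it makes the leading term independent of $\xbar$. In the other coordinates it does not change the data. So membership in $X$ depends only on the data of those other coordinates. This statement is first-order, so it also holds in $\G$.

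Let $\varepsilon\in\Z^n$ be the $r$th unit vector. For $\abar\in\G^n$, the set
$$
S_{\abar}=\{z:\abar+\varepsilon mz\in X\}
$$
is an order set. Its forms are $z\mapsto\pm u_j(\abar+\varepsilon mz)$, for affine forms $u_j$ over $G$ in the variables $x_1,\ldots,x_r$. By Proposition \ref{prop:order}, there is a set $Y$ definable in $\cM_0$, not involving $x_{r+1},\ldots,x_n$, that agrees with $X$ on $\abar+\varepsilon m\G$.

For each such $Y$, put
$$
D_Y=\{\xbar:X\text{ and }Y\text{ agree on }\xbar+\varepsilon m\G\}.
$$
This set is $\cM$-definable, and it is invariant under $mG$ in each of $x_r,\ldots,x_n$. By induction it is definable in $\cM_0$. By compactness, finitely many $D_Y$ cover $\G^n$, and $X$ is the union of the corresponding sets $D_Y\cap Y$.
\end{proof}

To separate structures from each other, we use automorphisms.

\begin{lemma}\label{lem:aut}
Let $0\leq a\in G$, with $a>0$ if $G$ is discrete. Let $\cM$ be generated by $[0,a]$ and all definable sets invariant under some $(mG)^n$, $m>0$. Then every $\cM$-definable convex set $I\neq G$ is contained in a translate of $[0,na]$ for some $n$.
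\end{lemma}
\begin{proof}
Suppose not. After translating and reflecting, we may assume that $I$ contains $na$ for all $n\geq0$, as well as some positive element. By saturation there is $\delta\in I$ such that $\delta$ is divisible by all positive integers, $\delta>O(a)$, and $n\delta<g$ for all $n$ and all $g\in G$ with $g>O(a)$. There is also a divisible $\delta'\notin I$ with $|\delta'|>G+O(\delta)$.

The elements $\delta,\delta'$ are linearly independent modulo $G+O(a)$. So the divisible group $\Q\delta+\Q\delta'$ has a complement in $\G$ that contains $G+O(a)$. Exchange $\delta$ and $\delta'$, and fix this complement pointwise. The resulting group automorphism fixes $G$ and $[0,a]$ pointwise, and acts trivially on each $\G/m\G$. It therefore preserves all $\cM$-definable sets. But it does not preserve $I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
$(a)$. For finite spines, combine Corollary \ref{cor:chains} and Theorem \ref{thm:main}. If $\cS_p$ is infinite, then the relation $v_p(x)\leq v_p(y)$ generates an unstable structure. Apply Lemma \ref{lem:aut}, with $a=0$ or with $a$ the least positive element. It shows that every proper convex set definable in this structure is finite. If the structure were generated by subgroups and convex sets, it would therefore be stable.

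$(b)$. A regular group has trivial spines, so Theorem \ref{thm:main} applies. In this case Fact \ref{fact:QE} says that definable sets are Boolean combinations of linear inequalities and congruences.

Let $K\neq0$ be a definable subgroup of $G$. For suitable $m$, the subgroup $\{z:mz\in K\}$ is a finite union of convex sets. Its convex hull is $G$ by regularity, so it equals $G$. Thus $K$ is $mG$-invariant. Translating by a large element of $m\G$ removes the inequalities from its definition, so $K$ is definable in $(G,+,0)$.

Let $U$ be a definable segment other than $\{0\}$, $G^{\geq0}$, and $G$. Then $U\seq G^{\geq0}$, and $U\cup-U$ is not a subgroup. So there is $a\in U$ with $2a\notin U$, and $U$ defines $[0,a]=U\cap(a-U)$. Conversely, $[0,a]$ defines $[0,b]$ whenever $0\leq b\leq na$. By quantifier elimination it defines every definable subset of $[0,2a]$, including $U$.

Hence $\cM$ defines the ordering, or $\cM=\cM_C$ for $C=\{a:[0,|a|]\text{ is $\cM$-definable}\}$. A definition in $\cM_C$ needs only one interval $[0,a]$ with $a\in C$. So, by Lemma \ref{lem:aut}, $\cM_C$ defines neither $G^{\geq0}$ nor any $[0,b]$ with $b>C$.

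$(c)$. For regular $G$, use $(b)$. If $G$ is not regular, let $H$ be a proper nonzero definable convex subgroup. Then $(G,+,0,H)$ is stable, so it orders no infinite set. It differs from $(G,+,0)$ by Lemma \ref{lem:aut}. For the last assertion, suppose $\cM$ is unstable and does not have long chains. By Theorem \ref{thm:main}, it defines a segment $U$ that is not a finite union of cosets of $H=U\cap-U$. It then defines the ordering on the infinite set $U/H$.

$(d)$. Let $C_0\subsetneq\ldots\subsetneq C_k$ be the convex subgroups of $\Z^k$, all of which are definable. Let $P_i\seq C_i$ be the preimage of $(C_i/C_{i-1})^{\geq0}$. Note that $P_i$ defines $C_{i-1}$ and $C_i$.

By Lemma \ref{lem:finite} and the argument in $(b)$, a definable subgroup with convex hull $C_i$ contains some $mC_i$. It is therefore interdefinable with $C_i$.

Let $U$ be a segment with $U\cap-U=C_{i-1}$ and $U/C_{i-1}$ infinite. Either $U=P_i$, or $U$ contains an element $a$ representing the least positive element of $G/C_i$. In the second case $P_i=\{z:2z\in U\cap(a-U)\}$. So $U$ defines $P_i$. Moreover, $U$ is a Boolean combination of the segment $U+C_i$ and translates of $P_i$ and $C_i$. By downward induction on $i$ and Theorem \ref{thm:main}, every intermediate structure is generated by the $C_i$ and $P_i$ that it defines.

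So an intermediate structure is determined by a set $A$ with $\{0,k\}\seq A\seq\{0,\ldots,k\}$, indexing the $C_i$, and a set $B\seq\{i:i-1,i\in A\}$, indexing the $P_i$. We check that different pairs $(A,B)$ give different structures. Let $\Z^*$ be a saturated elementary extension of $\Z$. Write $\Z^*=\Q\delta\oplus W$ with $\Z\seq W$, and work in the elementary extension $(\Z^*)^k$ of $\Z^k$. Negating the $\Q\delta$-component at level $i$ moves $P_i$ and preserves all the other sets. Exchanging the $\Q\delta$-components at levels $i$ and $i+1$ moves $C_i$, and preserves all the other sets except $P_i$ and $P_{i+1}$. Both maps fix $\Z^k$ pointwise, so $(A,B)$ can be recovered from the structure it generates.

The pairs $(A,B)$ correspond to compositions of $k$ in which parts of size $1$ come in two colors. Their number $n_k$ satisfies $n_0=1$, $n_1=2$, and $n_k=3n_{k-1}-n_{k-2}$. Hence $n_k=F_{2k+1}$.
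\end{proof}

\end{document}
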